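\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}\newcommand{\A}{\mathbb A}\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}\newcommand{\e}{\mathfrak e}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\imag}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
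\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Rational cycle integrals on orthogonal Shimura varieties]{Rational cycle integrals of meromorphic modular forms on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfes-Neumann, Bringmann, and Schwagenscheidt proved that certain combinations of geodesic cycle integrals of meromorphic modular forms are rational. We extend their theorem to orthogonal Shimura varieties of every dimension $n$ over every totally real field. Individual cycles replace traces, and the poles may meet the cycles. For odd $n$, every rational combination of cycles which annihilates the cusp forms has a rational integral. For even $n$ the cycle integrals vanish, apart from explicit cusp contributions on surfaces.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

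\subsection{Rationality of cycle integrals in signature $(2,n)$}
A class $\mathcal A$ of positive definite binary quadratic forms of discriminant $d$ gives rise to the meromorphic modular form
\[
f_{k,\mathcal A}(z):=\frac{|d|^{\frac{k+1}{2}}}{\pi}\sum_{Q\in\mathcal A}Q(z,1)^{-k}
\]
of weight $2k$ for $\SL_2(\Z)$. For even $k$, Alfes-Neumann, Bringmann, and Schwagenscheidt \cite[Theorem~1.1]{ABS} proved that the traces of its geodesic cycle integrals become rational when they are summed against the rational principal part of a weakly holomorphic form of weight $\frac32-k$. They assumed that the geodesics are closed and avoid the poles. L\"obrich and Schwagenscheidt \cite{LS} extended this to combinations of individual closed geodesics for $\Gamma_0(N)$, with poles allowed on them.

Alfes, Depouilly, Kiefer, and Schwagenscheidt \cite{ADKS} found an analogue for traces in signature $(2,2)$, again for cycles avoiding the poles. They raised the problems of treating signature $(2,n)$ and of removing this assumption. Kiefer \cite{Ki} then proved a duality for the cycle integrals in signature $(2,n)$, but to our knowledge no rationality theorem is known for $n\geq3$. We solve both problems.

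Let $\F\subset\R$ be a totally real number field, and let $V$ be a quadratic space over $\F$ which has signature $(2,n)$, $n\geq1$, at the given embedding and is definite at the others. Write $Q(X):=\frac12(X,X)$ and $|X|:=\sqrt{|(X,X)|}$. We call $X$ positive or negative according to the sign of $Q(X)$. Let $\D$ be one of the two components of
\[
\{Z\in V_\C:(Z,Z)=0,\ (Z,\overline Z)>0\}/\C^\times,
\]
and let $\Gamma\subset\SO(V)$ be an arithmetic group in the identity component $\SO^+(V_\R)$. Modular forms of weight $k$ are $\Gamma$-invariant functions on the cone over $\D$ which are homogeneous of degree $-k$. Throughout, $k>n$ is an integer and $\ell:=k-n$. In this range the series
\[
f_{k,X}(Z):=\frac{|X|^{2k-n}}{\pi^{\lceil n/2\rceil}}\sum_{X'\in\Gamma X}(X',Z)^{-k}\qquad(X\in V,\ Q(X)\neq0)
\]
converges normally away from the poles of its terms. It is a cusp form if $X$ is positive. If $X$ is negative, it has poles along the translates of the divisor $\D_X:=\{Z:(X,Z)=0\}$.

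For positive $Y\in V$ put $\widehat Y:=Y/|Y|$. The points $\widehat Y+iw\in\D$ with $w\in Y^\perp_\R$ and $(w,w)=1$ form a real hyperbolic $n$-space $C_Y$, whose volume element we denote by $dw$. We define
\begin{equation}\label{eq:def}
\cC(f,Y):=|Y|^{\ell}\int_{\Gamma_Y\backslash C_Y}f\big(\widehat Y+iw\big)\,dw.
\end{equation}
Subscripts on $\Gamma$ denote stabilizers. If poles meet $C_Y$, the integral is a principal value, see Section~\ref{sec:reg}. We extend $\cC(f,\cdot)$ linearly to finite formal sums $\xi=\sum a(Y)[Y]$.

\begin{theorem}\label{thm:main}
Let $X\in V$ be negative.
\begin{enumerate}
\item Let $n$ be odd. Suppose that $\xi$ has coefficients in $\F$ and that $\cC(g,\xi)=0$ for every cusp form $g$ of weight $k$ for $\Gamma$. Then $\cC(f_{k,X},\xi)\in\F$.
\item Let $n$ be even and let $Y\in V$ be positive. If $n=2$ and $\F=\Q$, then $\cC(f_{k,X},Y)\in\sqrt{\det V}\,\Q$. In all other cases $\cC(f_{k,X},Y)=0$.
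\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item Let $V$ be the space of binary quadratic forms, with $(X,X)$ the discriminant, and let $\Gamma=\mathrm{PSL}_2(\Z)$. Then $f_{k,X}=|d|^{\frac k2-1}f_{k,\mathcal A}$ for $X\in\mathcal A$, and \eqref{eq:def} is the integral of $f(z)Y(z,1)^{k-1}dz$. The combinations in \cite{ABS} annihilate cusp forms, since the Shintani lift of a cusp form is a cusp form. Hence we recover \cite[Theorem~1.1]{ABS}, without its conditions on square discriminants and on the poles.
\item For $n=2$, neither the traces nor the linear combinations used in \cite{ADKS} are needed. For a Hilbert modular surface of discriminant $D$ we obtain values in $\pi i\sqrt D\,\Q$ in the normalization of that paper. The factor $\sqrt D$ does not appear in its arXiv version, but it cannot be omitted, because for even $k$ all terms of \eqref{eq:n2} below have the same sign.
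\item We do not treat $k\leq n$, and we do not prove a converse to Theorem~\ref{thm:main}~(1).
\end{enumerate}
\end{remark}

\subsection{Explicit formulas for the traces}\label{sec:explicit}
Let $\F=\Q$, let $n$ be odd, and put $\kappa:=k+1-\frac n2$ and $j:=\lfloor\ell/2\rfloor$. Let $L\subset V$ be an even lattice with dual $L'$, and assume that $\Gamma$ preserves $L$ and acts trivially on $L'/L$. For $m>0$ and $\beta\in L'/L$ set
\[
\tr_f(m,\beta):=\sum_{Y\in\Gamma\backslash(\beta+L),\ Q(Y)=m}\cC(f,Y).
\]
A negative vector $X$ determines the lattices $P:=L\cap\Q X$ and $M:=L\cap X^\perp$. In Section~\ref{sec:prelim} we attach to $P$ a mock theta function $\cG^+$, and to $M$ an Eisenstein series $\cE$ (a theta series if $n=1$). We also define a bracket $\{\cdot,\cdot\}_j$, which is the Rankin--Cohen bracket unless $\cE$ is only quasimodular.

\begin{theorem}\label{thm:formula}
Let $F$ be a weakly holomorphic modular form of weight $2-\kappa$ for the dual Weil representation of $L$, with coefficients $a_F(m,\beta)$. Then
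\[
\sum_{\beta\in L'/L}\sum_{m>0}a_F(-m,\beta)\tr_{f_{k,X}}(m,\beta)=-c_{k,n}|X|^\ell\,\CT\big\langle F,\{\cG^+,\cE\}_j\big\rangle,
\]
where $\CT$ denotes the constant term and
\[
c_{k,n}:=\frac{2^{k+j}j!\,\Gamma(\kappa-1-j)}{\sqrt\pi\,(k-1)!}\in\Q.
\]
The right-hand side is a finite sum. It is rational if $a_F(-m,\beta)\in\Q$ for all $m>0$ and all $\beta$.
\end{theorem}

For $n=1$ and even $k$, a formula of this shape is due to Alfes-Neumann, Bringmann, Males, and Schwagenscheidt \cite{ABMS}.

\begin{example}\label{ex:siegel}
Let $n=3$, $\Gamma=\mathrm{PSp}_4(\Z)$, and $Q(X)=-\frac14$. Then $f_{4,X}$ is a Siegel modular form of degree two and weight $4$ with a pole along the diagonal. Section~\ref{sec:num} gives the following traces of index $m=\frac D4$. For even $D$ the pole meets the cycles.
\[
\begin{array}{c|c|c|c|c|c|c}
D&3&4&7&8&11&12\\ \hline\hline
-24\tr_{f_{4,X}}(D/4)&1&3&9&14&19&30
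\end{array}
\]
\end{example}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We do not use locally harmonic Maass forms. Instead we unfold \eqref{eq:def} into an infinite series of volumes of hyperbolic $(n-1)$-orbifolds. The series carries a factor $\sin(\frac{\pi n}2)$, which explains the role of the parity of $n$. For $n=2$ some volumes are infinite. These leave cusp contributions like those of Hirzebruch and Zagier \cite{HZ}.

For odd $n$ and $\F=\Q$, Siegel's formula identifies the volumes with coefficients of $\cE$. The series is then a holomorphic projection of the kind studied by Mertens \cite{Me}, and this gives Theorem~\ref{thm:formula}. To reach individual cycles for $n\geq3$, we show that every combination which annihilates the cusp forms comes from weakly holomorphic forms, provided that $L$ is allowed to shrink. For curves and for compact quotients we show instead that $\xi$ is a boundary, and that the residue of $f_{k,X}$ is an $\F$-multiple of an Euler class.

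\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the results that we quote. Even $n$ is treated in Section~\ref{sec:even}, Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula}, and odd $n$ is completed in Section~\ref{sec:odd}. Section~\ref{sec:num} contains the computations for Example~\ref{ex:siegel}.

\section{Preliminaries}\label{sec:prelim}

We put $s_k(x):=1$ for even $k$ and $s_k(x):=\sgn(x)$ for odd $k$, where $\sgn(0):=0$. We write $v:=\imag(\tau)$ and $q:=e^{2\pi i\tau}$.

\subsection{Vector-valued modular forms}\label{sec:vv}
We use the notation of Section~\ref{sec:explicit}, so $\kappa\geq\frac52$. Let $\rho_L$ be the Weil representation on the span of the symbols $\e_\beta$, $\beta\in L'/L$, and let $\langle\cdot,\cdot\rangle$ be the standard bilinear pairing. A form for $L$ is also viewed as a form for any sublattice of finite index, by extending its coefficients by zero outside $L'$. We need three facts.
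\begin{enumerate}
\item[(a)] Let $h=\sum a_h(m,\beta)q^m\e_\beta$ be a formal Laurent series with $m\in Q(\beta)+\Z$ and $a_h(m,-\beta)=(-1)^ka_h(m,\beta)$. It is weakly holomorphic of weight $\kappa$ for $\rho_L$ if and only if $\CT\langle F,h\rangle=0$ for all $F$ as in Theorem~\ref{thm:formula}. Subject to this symmetry, the terms with $m\leq0$ of such a form can be prescribed freely. This is Serre duality \cite{Bo99}.
\item[(b)] The space of these $F$ has a basis with rational coefficients \cite{McG}. Since $2-\kappa<0$, all coefficients of $F$ are rational if those of negative index are.
\item[(c)] If $h$ is a cusp form of weight $\kappa$ and level $N$, the Shimura correspondence and Deligne's bound give $a_h(t^2m,\beta)\ll_{h,\varepsilon}(t^2m)^{\kappa/2}t^{-1+\varepsilon}$ for $m\in\frac1N\N$ and $t\in\N$ coprime to $N$.
\end{enumerate}
For $x\geq0$ and an integer $b\geq0$ let
\[
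\phi_b(x,\tau):=\sqrt{2v}\,q^{-x^2/2}\int_0^\infty t^be^{-2\pi v(t+x)^2}dt.
\]
Write $\ell=2j+\delta$ and $x_\lambda:=(\lambda,X)/|X|$. We fix a harmonic Maass form $\cG=\cG^++\cG^-$ of weight $w_1:=\delta+\frac12$ for $\rho_P$ with non-holomorphic part
\[
\cG^-(\tau)=\sum_{\lambda\in P'}s_k(x_\lambda)\phi_\delta(|x_\lambda|,\tau)\e_\lambda,
\]
such that $|X|^\ell\cG^+$ has rational coefficients. It exists by \cite[Theorem~1.1]{LiS}. Indeed, let a generator of $P$ have norm $-N$, so that $|X|\in\sqrt{2N}\Q$. The required shadow is $-\frac1{2\sqrt N}\sum_{r\in\Z}rq^{r^2/4N}\e_r$ for $\delta=0$ and $-\frac{\sqrt2}{8\pi}\sum_{r\in\Z}q^{r^2/4N}\e_r$ for $\delta=1$. The cited theorem provides rational mock modular forms whose shadows are these theta series times $\frac1{\sqrt N}$ and $\frac{\sqrt N}{2\pi}$, respectively.

\subsection{Siegel's formula and Eisenstein series}\label{sec:siegel}
Let $W$ be a rational quadratic space of signature $(b^+,b^-)$ with $b^+\geq2$, $b^-\geq1$, and $\dim W\geq4$. Let $K\subset\Spin(W)(\A_f)$ be a compact open subgroup and let $\Delta$ be the image of $\Spin(W)(\Q)\cap K$ in $\SO(W)$. Fix a Haar measure $dy$ on $W(\A_f)$. For $m>0$ let $\alpha_m:=dy/dQ$ be the induced measure on the quadric $W_m(\A_f):=\{Q=m\}$, that is, the product of the local densities. Then $\Delta y\mapsto Ky$ is a bijection from $\Delta\backslash W_m(\Q)$ to $K\backslash W_m(\A_f)$, and
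\begin{equation}\label{eq:siegel}
\vol\big(\Delta_y\backslash\SO^+(y^\perp_\R)\big)=C\,|y|^{\dim W-2}\alpha_m(Ky),
\end{equation}
with $C>0$ independent of $m$ and $y$. This is Siegel's formula \cite{Si} in adelic form, see \cite{BR}. It rests on the fact that $\Spin(W)$ and $\Spin(y^\perp)$ have strong approximation and Tamagawa number one. On a fixed lattice coset the mass of $\alpha_m$ is $O(m^\varepsilon)$.

For odd $n$, the Gauss--Bonnet theorem states that a hyperbolic $(n-1)$-orbifold of finite volume and Euler characteristic $\chi\in\Q$ has volume
\begin{equation}\label{eq:GB}
(-1)^{\frac{n-1}2}\frac{\pi^{n/2}}{\Gamma(n/2)}\,\chi.
\end{equation}
In the setting of Section~\ref{sec:explicit}, let $E_M$ be the theta series of $M$ if $n=1$. If $n\geq3$, let it be the Eisenstein $q$-series of weight $w_2:=\frac{n+1}2$ for $\rho_M$ with constant term $\e_0$. Its coefficients are rational, and those of positive index are a fixed multiple of $m^{w_2-1}\alpha_m(\beta+\widehat M)$, where $\widehat M:=M\otimes\widehat\Z$ \cite{BK,Wi}. By \eqref{eq:siegel} for $W=X^\perp$ and \eqref{eq:GB}, there is a rational multiple $\cE$ of $E_M$ whose non-constant part is
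\begin{equation}\label{eq:E}
\sum_{y\in\Gamma_X\backslash M',\ Q(y)>0}\chi(\Gamma_{X,y})\,q^{Q(y)}\e_y.
\end{equation}
For $n=1$ this holds with $\cE=E_M/|\Gamma_X|$. There is a rational $\rho_M$-invariant vector $\mathfrak u$, which is zero unless $n=3$, such that $\cE+\frac{\mathfrak u}{4\pi v}$ transforms with weight $w_2$ \cite{Wi}.

Write $G^{(a)}:=(\frac1{2\pi i}\frac\partial{\partial\tau})^aG$. We define
\begin{align*}
[G,E]_j&:=\sum_{a=0}^j(-1)^a\binom{w_1+j-1}{j-a}\binom{w_2+j-1}{a}G^{(a)}\otimes E^{(j-a)},\\
\{G,\cE\}_j&:=[G,\cE]_j+\frac{(-1)^j}{w_1+j}G^{(j+1)}\otimes\mathfrak u.
\end{align*}
The correction term is that of Kaneko and Koike \cite{KK}. A Rankin--Cohen bracket of smooth functions is unchanged if derivatives are replaced by the raising operators $\partial G:=G^{(1)}-\frac w{4\pi v}G$, where $w$ is the weight. Apply this to the bracket of order $j+1$ of $G$ with the function $1$ in weight $w$, and differentiate at $w=0$. For $w_2=2$ this gives $[G,\frac1{4\pi v}]_j=\frac{(-1)^j}{w_1+j}(G^{(j+1)}-\partial^{j+1}G)$. Hence in all cases
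\begin{equation}\label{eq:H}
\{\cG,\cE\}_j=\Big[\cG,\cE+\frac{\mathfrak u}{4\pi v}\Big]_j+\frac{(-1)^j}{w_1+j}\partial^{j+1}\cG\otimes\mathfrak u,
\end{equation}
which transforms with weight $w_1+w_2+2j=\kappa$ for $\rho_{P\oplus M}$.

\subsection{Regularized cycle integrals}\label{sec:reg}
On $C_Y$ the real part of $(X',Z)$ is $(X',\widehat Y)$. Thus only the terms of $f_{k,X}$ with $(X',Y)=0$ have poles there. In these terms we replace $(X',Z)$ by $(X',Z)\pm\varepsilon$, integrate, take the mean over the two signs, and let $\varepsilon\to0$. For $n=1$ this is the Cauchy principal value used in \cite{ABS,LS}. For $n=2$ the integral is understood as the limit over the complements of shrinking horoballs at the cusps, taken before $\varepsilon\to0$.

In Theorem~\ref{thm:main}~(1) we may replace $\Gamma$ by a subgroup $\Gamma'$ of finite index. To see this, replace each $[Y]$ in $\xi$ by the sum over $\Gamma'\backslash\Gamma Y$, and call the result $\xi'$. The integral of a form for $\Gamma'$ over $\xi'$ is the integral over $\xi$ of its trace to $\Gamma$. This trace preserves cusp forms, and it sends the function $f_{k,X}$ for $\Gamma'$ to $[\Gamma_X:\Gamma'_X]f_{k,X}$.

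\section{Proof of Theorem~\ref{thm:main} for even $n$}\label{sec:even}

\subsection{Preliminary computations}
In this subsection $n$ is arbitrary. Fix a positive $Y$. For $X'\in\Gamma X$ put
\[
A:=(X',Y),\qquad R:=|X||Y|,\qquad B:=\sqrt{A^2+R^2}.
\]
Then $|Y|X'=A\widehat Y+B\nu$ with $\nu\perp Y$ and $(\nu,\nu)=-1$. Let $C_{X',Y}$ be the hyperplane of $C_Y$ orthogonal to $\nu$, and let $\vol(X',Y)$ be the volume of $\Gamma_{X',Y}\backslash C_{X',Y}$, which is $1$ for $n=1$. In the coordinates $w=\sqrt{1+s^2}\,w_0-s\nu$, with $w_0\in C_{X',Y}$ and $s\in\R$, we have
\begin{equation}\label{eq:coord}
\big(X',\widehat Y+iw\big)=\frac{A+iBs}{|Y|},\qquad dw=(1+s^2)^{\frac n2-1}ds\,dw_0.
\end{equation}
For $x\geq0$ and $r>0$ we set
\[
J(x,r):=\int_1^\infty(x+ru)^{-k}(u^2-1)^{\frac n2-1}du.
\]

\begin{proposition}\label{prop:unfold}
Unless $n=2$ and $\F=\Q$, we have the absolutely convergent expansion
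\[
\cC(f_{k,X},Y)=\frac{2\sin(\frac{\pi n}2)}{\pi^{\lceil n/2\rceil}}R^{2k-n}\sum_{X'\in\Gamma_Y\backslash\Gamma X}\vol(X',Y)\,s_k(A)\,J(|A|,B).
\]
\end{proposition}

\begin{proof}
Unfolding and using \eqref{eq:coord}, we see that the class of $X'$ contributes
\[
\pi^{-\lceil n/2\rceil}R^{2k-n}\vol(X',Y)I(A,B),\qquad I(A,B):=\int_\R(A+iBs)^{-k}(1+s^2)^{\frac n2-1}ds.
\]
For $A>0$ the pole lies in the upper half-plane. We push the contour down onto the two sides of the ray $s=-iu$, $u\geq1$, where $1+s^2$ has arguments $\mp\pi$. This gives $I(A,B)=2\sin(\frac{\pi n}2)J(A,B)$. Moreover, $I(-A,B)=(-1)^kI(A,B)$. For the finitely many classes with $A=0$, the regularization takes the mean of the two one-sided limits, in agreement with the value of $s_k(0)$.

It remains to justify the unfolding. For $\F\neq\Q$ the cycle is compact, so normal convergence suffices. For $\F=\Q$ the numbers $A$ lie in a cyclic group, and the integral defining $I(A,B)$, taken with absolute values, is $O(|A|^{-k})$. The classes with a given $A$ have total volume $O(B^{n-1+\varepsilon})$. For $n\geq3$ this follows from \eqref{eq:siegel} for $(Y^\perp,-Q)$, and for $n=1$ it is the divisor bound. Since $k>n$, the sum over $A$ converges.
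\end{proof}

This proves the vanishing in Theorem~\ref{thm:main}~(2).

\subsection{The case $n=2$ and $\F=\Q$}
Call $X'$ split if the binary space $\{X',Y\}^\perp$ is isotropic. For the other $X'$ the geodesic $\Gamma_{X',Y}\backslash C_{X',Y}$ is closed, and by the class number formula the total length for a given $A$ is $O(B^{1+\varepsilon})$. The proof above therefore shows that these terms contribute zero.

For split $X'$ the group $\Gamma_{X',Y}$ is trivial, and $C_{X',Y}$ joins two cusps. If we count each $X'$ at both ends, the sum over split classes becomes one half of a finite sum, over the cusps $\Q e\subset Y^\perp$ of $\Gamma_Y$, of sums over $\Gamma_{Y,e}\backslash(\Gamma X\cap e^\perp)$. A generator of $\Gamma_{Y,e}$ acts on $e^\perp$ by $X'\mapsto X'+(X',u)e$, for some rational $u$ orthogonal to $e$ and $Y$. The vectors $Y,u$ form an orthogonal basis of $V_0:=e^\perp/\Q e$. Hence
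\[
c_e:=|u|/|Y|\in\sqrt{\det V}\,\Q,\qquad |(X',u)|=c_eB.
\]
The elements of $\Gamma X$ above a given $x\in V_0$ form a periodic subset of a line $X'+\Q e$. Let $d(x)\in\Q$ be its density. The function $d$ is bounded, $\Gamma_e$-invariant, and supported on lattice vectors of norm $Q(X)$. There are exactly $d(x)c_eB$ classes above $x$. In particular, there are $O(B)$ split classes with a given $A$.

Now remove the horoballs of height $T$ at all cusps and unfold. Let $\varrho$ be the arc length on $C_{X',Y}$. The complement of the two horoballs at the ends of this geodesic is
\[
\varrho_1-\tfrac12\log(1+s^2)<\varrho<\varrho_2+\tfrac12\log(1+s^2).
\]
For fixed $T$ we have $\varrho_2-\varrho_1\ll\log(2+B)$, since the inner product of the two primitive isotropic lattice vectors in $\{X',Y\}^\perp$ is $O(B^2)$. As $\int_\R(A+iBs)^{-k}ds=0$, the integral of $(A+iBs)^{-k}$ over this region is
\[
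\int_\R(A+iBs)^{-k}\log(1+s^2)\,ds=-\frac{2\pi s_k(A)}{(k-1)B(|A|+B)^{k-1}},
\]
by partial integration and the residue theorem. This does not depend on $T$. The same integrals with absolute values have a finite sum over $X'$, because $k\geq3$. By dominated convergence, the remaining horoballs contribute $o(1)$ as $T\to\infty$. Therefore
\begin{equation}\label{eq:n2}
\cC(f_{k,X},Y)=-\frac{R^{2k-2}}{k-1}\sum_ec_e\sum_{x\in V_0}d(x)\,s_k(A)\,(|A|+B)^{1-k}.
\end{equation}

It remains to show that the inner sum is rational. We have $A\in\Q$ and $B\in\sqrt{\det V}\,\Q$. If $\det V$ is a square, then $V_0$ is isotropic, and the sum is finite with rational terms. Otherwise $\Gamma_e$ contains an element of infinite order in $\SO^+(V_0)$, which has finitely many orbits on the support of $d$. Along one orbit, $\lambda:=A+B$ runs through $\lambda_0\eta^\Z$ for a unit $\eta>1$ of norm one in $\Q(\sqrt{\det V})$. Its conjugate is $\lambda'=A-B$. The term $s_k(A)(|A|+B)^{1-k}$ equals $\lambda^{1-k}$ for $A>0$, equals $-\lambda'^{\,1-k}$ for $A<0$, and is the mean of the two for $A=0$. Choose $\lambda_0$ minimal with $A\geq0$. The two geometric series add up to
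\[
\frac{\lambda_0^{1-k}}{1-\eta^{1-k}}+\frac{\lambda_0'^{\,1-k}}{1-\eta^{k-1}},
\]
from which $\frac12(\lambda_0^{1-k}+\lambda_0'^{\,1-k})$ must be subtracted if $A=0$ occurs. Both expressions are traces, hence rational. This completes the proof of Theorem~\ref{thm:main}~(2).

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:formula}

For $m>0$, the holomorphic projection of a Fourier term in weight $\kappa$ has the coefficient
\[
\pr\big(c(v)q^m\big):=\frac{(4\pi m)^{\kappa-1}}{\Gamma(\kappa-1)}\int_0^\infty c(v)e^{-4\pi mv}v^{\kappa-2}dv.
\]
We first show that the function $J$ arises in this way.

\begin{lemma}\label{lem:proj}
For $0\leq x<r$ we have
\[
c_{k,n}\pr\Big(\big[\phi_\delta(x,\cdot),q^{r^2/2}\big]_j\Big)=\frac{2}{\sqrt\pi\,\Gamma(\frac n2)}(r^2-x^2)^{k-\frac n2}J(x,r).
\]
\end{lemma}

\begin{proof}
The operator $\partial$ of weight $b+\frac12$ multiplies the integrand of $\phi_b$ by $\frac{t^2}2+tx-\frac{b+1}{4\pi v}$. Partial integration replaces $\frac{b+1}{4\pi v}$ by $t(t+x)$, so $\partial\phi_b=-\frac12\phi_{b+2}$. Partial integration in $v$ shows that $\pr$ annihilates $\partial(\partial^a\phi_\delta\cdot\partial^{j-1-a}q^{r^2/2})$, the boundary term at $0$ being $O(v^{k/2})$. Hence we may move all raising operators in the bracket to the first factor. By Vandermonde's identity,
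\begin{align*}
\pr\Big(\big[\phi_\delta,q^{r^2/2}\big]_j\Big)&=2^{-j}\binom{\kappa-2}j\pr\big(\phi_\ell\,q^{r^2/2}\big)\\
&=2^{-j}\binom{\kappa-2}j\frac{(r^2-x^2)^{\kappa-1}}{\sqrt\pi\,\Gamma(\kappa-1)}\,J^*(x,r),
\end{align*}
where
\[
J^*(x,r):=\Gamma(\kappa-\tfrac12)\int_0^\infty\frac{t^\ell\,dt}{(t^2+2xt+r^2)^{\kappa-\frac12}}.
\]
Both $J$ and $J^*$ are homogeneous of degree $-k$. By the beta integral, the coefficients of $x^a$ in $J^*(x,1)$ and in $J(x,1)$ are
\[
\frac{(-2)^a}{2\,a!}\Gamma\Big(\frac{\ell+a+1}2\Big)\Gamma\Big(\frac{k+a}2\Big)\quad\text{and}\quad\frac{(-1)^a\Gamma(k+a)}{2\,a!\,\Gamma(k)}\cdot\frac{\Gamma(\frac{\ell+a+1}2)\Gamma(\frac n2)}{\Gamma(\frac{k+a+1}2)}.
\]
The duplication formula gives $\sqrt\pi\,\Gamma(k)J=2^{k-1}\Gamma(\frac n2)J^*$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $S$ be the left-hand side. By Proposition~\ref{prop:unfold} it is a sum over the $\Gamma$-classes of pairs $(X',Y)$, and so over the positive $Y\in\Gamma_X\backslash L'$. Write $Y=\lambda+y$ with $\lambda\in P'$ and $y\in M'$. Then $A=|X|x_\lambda$, $B=|X||y|$, and $|Y|^2=|y|^2-x_\lambda^2$. With \eqref{eq:GB} we get
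\begin{equation}\label{eq:S}
S=\frac{2|X|^\ell}{\sqrt\pi\,\Gamma(\frac n2)}\sum_{Y}a_F(-Q(Y),Y)\,\chi(\Gamma_{X,y})\,s_k(x_\lambda)\,|Y|^{2k-n}J(|x_\lambda|,|y|).
\end{equation}
Put $H^\pm:=\{\cG^\pm,\cE\}_j$. Let $\pr H^-$ be the $q$-series obtained by applying $\pr$ to the terms of positive index. The correction term of $H^-$ has no such terms. Hence \eqref{eq:E}, \eqref{eq:S}, and Lemma~\ref{lem:proj} give
\[
S=c_{k,n}|X|^\ell\,\CT\langle F,\pr H^-\rangle.
\]
Here we may integrate termwise. Indeed, for a fixed index the integral belonging to $\lambda\neq0$, taken with absolute values, is $O(|x_\lambda|^{-k})$, while the corresponding coefficient of $\cE$ is $O(|x_\lambda|^{n-1+\varepsilon})$.

By Section~\ref{sec:vv}~(a) there is a weakly holomorphic form $g$ of weight $\kappa$ for $\rho_{P\oplus M}$ with the same terms of non-positive index as $H^+$. By \eqref{eq:H}, the function $H^++H^--g$ transforms with weight $\kappa$, and it is $O(v^{-1/2})$ as $v\to\infty$. Its holomorphic projection $H^+-g+\pr H^-$ is therefore a cusp form (see \cite[Chapter~IV, Proposition~5.1]{GZ}, whose proof applies to vector-valued forms). The pairings of $F$ with this cusp form and with $g$ have constant term zero. Thus $\CT\langle F,\pr H^-\rangle=-\CT\langle F,H^+\rangle$, which proves the formula. The rationality follows from Section~\ref{sec:vv}~(b) and the rationality of $|X|^\ell\cG^+$, $\cE$, and $\mathfrak u$.
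\end{proof}

\section{Proof of Theorem~\ref{thm:main} for odd $n$}\label{sec:odd}

\subsection{Curves and compact quotients}
Assume that $n=1$ or $\F\neq\Q$. In the second case $\Gamma\backslash\D$ is compact. We may assume that $\Gamma$ is torsion-free.

Let $\V$ be the $\F$-space of homogeneous polynomials of degree $\ell$ on $V$, modulo multiples of $Q$. We identify $\V$ with its dual in such a way that $(Z,\cdot)^\ell$ is evaluation at the isotropic vector $Z$. For anisotropic $Y$, the invariants of $\SO^+(Y_\R^\perp)$ in $\V$ are spanned by $(Y,\cdot)^\ell$.

Let $\Omega$ be the $\SO(V_\C)$-invariant holomorphic $n$-form on the isotropic quadric which is homogeneous of degree $n$. We normalize it so that, in the chart $Z=\widehat Y+u$ with $u\in Y_\C^\perp$, it is up to sign the contraction of the volume form of $Y^\perp$ with $u$. It is real on real points. Since $n$ is odd, we can orient $C_Y$ so that $\Omega$ restricts to $dw$. A function $f$ of weight $k$ gives the closed $\V_\C$-valued form $\omega_f:=f(Z)(Z,\cdot)^\ell\,\Omega$, and $\cC(f,Y)$ is its integral over the cycle $(\Gamma_Y\backslash C_Y)\otimes(Y,\cdot)^\ell$. In this way we view $\xi$ as a cycle with coefficients in $\V$.

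The next lemma follows the construction of dual forms by Kudla and Millson \cite{KM}. For closed geodesics on curves it goes back to Katok \cite{Ka}.

\begin{lemma}\label{lem:boundary}
If $\xi$ annihilates the cusp forms, then it bounds a chain with coefficients in $\V$, relative to the cusps if there are any.
\end{lemma}

\begin{proof}
The points of $\D\setminus C_Y$ are
\[
Z=\cosh(r)\widehat Y+\sinh(r)\nu+iw,
\]
where $r>0$, $w\in C_Y$, and $\nu$ is orthogonal to $Y$ and $w$ with $(\nu,\nu)=-1$. Let $\Phi_t$ be the flow $r\mapsto r+t$, and put
\[
\eta:=(\widehat Y,Z)^{-k}(Z,\cdot)^\ell\,\Omega,\qquad\psi:=-\imag\int_0^\infty\iota_{\partial/\partial r}\Phi_t^*\eta\,dt.
\]
We use the invariant metric on $\D$ and the majorant norm on $\V_\C$. Then $|\eta|\ll e^{-kr}$. For $r\geq1$ the flow stretches tangent vectors by $O(e^t)$ and changes the norm on $\V_\C$ by $O(e^{\ell t})$. As $k=\ell+n$, the integrand is $O(e^{-kr-t})$, so $|\psi|\ll e^{-kr}$. The flow ends at the real points $\widehat Y+\nu$, where $\imag\eta=0$. Hence $d\psi=\imag\eta$ away from $C_Y$.

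The form $\psi$ is smooth in $(r,\nu,w)$ up to $r=0$. As a current, $d\psi$ therefore has an additional term on $C_Y$. Up to sign, its coefficient at $w$ is the integral of $\imag\eta$ over the fibre with $w$ fixed. This fibre and its complex conjugate close up to an $n$-sphere $S_w$ in the chart $Z=\widehat Y+u$, and the integral is $\frac1{2i}\int_{S_w}\eta$. Since $\eta$ is holomorphic in the chart, this is independent of $w$. It is thus invariant under $\SO^+(Y^\perp_\R)$ and equals $c(\widehat Y,\cdot)^\ell$, with $c$ independent of $Y$. Pairing with $(\widehat Y,\cdot)^\ell$ gives $\pm\frac12\vol(S^n)$, so $c\neq0$.

By the bound on $\psi$, we may sum over $\Gamma_Y\backslash\Gamma$. It follows that a non-zero multiple of $\imag\omega_g$ is Poincar\'e dual to $\xi$, where $g:=\sum a(Y)f_{k,Y}$. Consequently $\cC(g,\xi)$ is a non-zero multiple of the squared Petersson norm of $g$. On a non-compact curve, this last statement is the classical formula for $\cC(g,Y)$ as the Petersson product of $g$ with $f_{k,Y}$. The hypothesis now gives $g=0$. So $\xi$ is a boundary over $\R$, and hence over $\F$.
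\end{proof}

Let $T:=\Gamma_X\backslash\D_X$, a compact complex hypersurface in $\Gamma_X\backslash\D$. Let $\eta_X$ be the form $\omega_f$ attached to the single term $f=\pi^{-\frac{n+1}2}|X|^{2k-n}(X,Z)^{-k}$.

\begin{lemma}\label{lem:residue}
The integral of $\eta_X$ over the tube around any $(n-1)$-cycle in $T$ with coefficients in $\V$ lies in $\F$.
\end{lemma}

\begin{proof}
Let $G:=\SO^+(X_\R^\perp)$. Integrating $\eta_X$ over the normal circles of a fixed radius gives a closed $G$-invariant $(n-1)$-form $\varrho$ on $\D_X$ with values in $\V_\C$. We must show that its periods lie in $\F$. Over $\F$ we have a $G$-stable decomposition $\V=\F(X,\cdot)^\ell\oplus\V'$. The relative Lie algebra cohomology of a non-trivial irreducible finite-dimensional representation vanishes \cite[Chapter~II]{BW}. So the $\V'$-component of $\varrho$ is the differential of an invariant form, and it is zero if $n=1$.

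It remains to consider the scalar form $\varrho_0$ obtained by pairing $\varrho$ with $(X,\cdot)^\ell$. For $n\geq3$ the compact dual of $\D_X$ is a quadric of even dimension $n-1$. Its middle cohomology shows that $\varrho_0$ is a combination of a power of the K\"ahler form and the Euler form $\mathrm{Eu}$ of the tautological negative definite bundle of rank $n-1$. The reflection in a negative vector of $X^\perp$ acts holomorphically on $\D$. It fixes the K\"ahler form and changes the signs of $\Omega$ and $\mathrm{Eu}$. Hence $\varrho_0=c\,\mathrm{Eu}$ for a constant $c$. For $n=1$ this holds with $\mathrm{Eu}:=1$. As $\mathrm{Eu}$ has rational periods, it suffices to show that $c\in\F$.

Choose a positive $Y\in X^\perp$. On $\Gamma_{X,Y}\backslash C_{X,Y}$ the tautological bundle is the tangent bundle, so $\mathrm{Eu}$ has the period $\pm\chi(\Gamma_{X,Y})\neq0$. We obtain a tube around this cycle by letting $s$ in \eqref{eq:coord} run over a small circle in $\C$. Thus
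\[
\pm c\,\chi(\Gamma_{X,Y})=\pi^{-\frac{n+1}2}|X|^{2\ell}\vol(X,Y)\oint(is)^{-n}(1+s^2)^{\frac n2-1}ds.
\]
The contour integral lies in $\pi\Q$, and \eqref{eq:GB} gives $c\in\F$.
\end{proof}

We now prove Theorem~\ref{thm:main}~(1) in the present cases. Write $\xi=\partial b$ by Lemma~\ref{lem:boundary}. For $n=1$, the principal value is the mean of the integrals over two indented versions of $\xi$, which are again boundaries. Since $f_{k,X}$ decays exponentially at the cusps, both integrals are finite sums of residues. These lie in $\F$ by Lemma~\ref{lem:residue}.

For compact $\Gamma\backslash\D$, pull $\xi$ and $b$ back to locally finite chains $\widetilde\xi$ and $\widetilde b$ on $\Gamma_X\backslash\D$. Then $\cC(f_{k,X},\xi)$ is the regularized integral of $\eta_X$ over $\widetilde\xi$. Only finitely many components of $\widetilde\xi$ meet $T$. On these we let $s$ in \eqref{eq:coord} avoid $0$ along a small upper or lower half-circle, and we call the resulting cycles $\widetilde\xi_\pm$. By Cauchy's theorem, $\cC(f_{k,X},\xi)$ is the mean of the integrals of $\eta_X$ over $\widetilde\xi_\pm$.

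Each $\widetilde\xi_\pm$ bounds a chain $b_0+b_1$, where $b_0$ is finite and $b_1$ consists of simplices of $\widetilde b$ which avoid $T$. The integral over $\partial b_1$ vanishes by Stokes' theorem on each simplex. The sum over the simplices converges absolutely, since they are translates of finitely many and $f_{k,X}$ converges normally. The finite cycle $\partial b_0$ avoids $T$ and bounds in $\Gamma_X\backslash\D$. By the Gysin sequence it is homologous, in the complement of $T$, to a tube. Lemma~\ref{lem:residue} finishes the proof.

\subsection{The case $\F=\Q$ and $n\geq3$}
Here $\Spin(V)$ is isotropic of real rank two, so its arithmetic subgroups are congruence subgroups \cite{PR,Ra}. We may therefore assume that $\Gamma$ is the image of $\Spin(V)(\Q)\cap K$, where $K=\prod_pK_p$ is compact open and stabilizes $\widehat L$ for an even lattice $L$. We use Section~\ref{sec:siegel} for $W=V$, giving $\widehat L$ measure one.

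We begin with the cycle integrals of the theta lift of Oda \cite{Od}. Integration of a theta lift over special cycles is used for a related injectivity problem in \cite{Ya}.

\begin{lemma}\label{lem:oda}
Let $\Lambda\subset V$ be a $\Gamma$-stable even lattice, and let $h$ be a $\Gamma$-invariant cusp form of weight $\kappa$ for $\rho_\Lambda$. There is a cusp form $g_h$ of weight $k$ for $\Gamma$ such that, for all positive $Y$,
\[
\cC(g_h,Y)=\frac{\vol(\Gamma_Y\backslash C_Y)}{|Y|^n}\sum_{t>0,\ tY\in\Lambda'}t^{-k}a_h(Q(tY),tY).
\]
The series converges absolutely.
\end{lemma}

\begin{proof}
The convergence follows from Section~\ref{sec:vv}~(c), since $\kappa<k$. Let
\[
\Theta(\tau,Z):=v^{\frac n2}\sum_{\lambda\in\Lambda'}(\lambda,Z)^ke^{2\pi i(Q(\lambda_+)\tau+Q(\lambda_-)\overline\tau)}\e_\lambda,
\]
where $\lambda_\pm$ are the projections to the positive plane given by $Z$ and to its complement. Then $g_h(Z):=(Z,\overline Z)^{-k}(h,\Theta(\cdot,Z))_{\rm Pet}$ is a cusp form of weight $k$, see \cite[Theorem~14.3]{Bo98}.

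Let $W:=Y^\perp$, and let $\theta_Y$ be the part of $\Theta(\tau,\widehat Y+iw)$ with $\lambda\in\Q Y$. It does not depend on $w$. Expanding $(\lambda,\widehat Y+iw)^k$ in Hermite polynomials, we write $\Theta$ on $C_Y$ as a finite sum of products of a unary theta function and a theta function of $W$, each of a single weight. By strong approximation, the mean over $w$ of the second factor is a theta integral over $\Spin(W)(\Q)\backslash\Spin(W)(\A)$. It converges absolutely by Weil's criterion, since $W$ has dimension $n+1\geq4$ and Witt index at most one.

The stabilizers of anisotropic vectors in $\Spin(W)$ are simply connected and semisimple. Hence the Fourier coefficient of index $m\neq0$ of this theta integral is the integral of the Schwartz function over the whole quadric $W_m(\A)$. The same holds for the theta integral over $\mathrm O(W)$. The difference of the two is thus an automorphic form on $\SL_2(\A)$ equal to its constant term, and so it is a constant. Such a constant can only multiply a unary theta function of weight $\kappa>\frac32$. That function lies in the image of the raising operator, and so it is orthogonal to $h$.

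By the Siegel--Weil formula \cite{KR}, the theta integral over $\mathrm O(W)$ is the value of the Eisenstein series formed from the term of the zero vector, and this series is holomorphic at the point in question. In the Petersson product with $h$, we may therefore replace the mean of $\Theta$ by the value at $s=0$ of
\[
\sum_{\gamma\in\SL_2(\Z)_\infty\backslash\SL_2(\Z)}(v^s\theta_Y)\big|_\kappa\gamma.
\]
For large $\mathrm{Re}(s)$ the product unfolds to
\[
\Gamma(k+s)\sum_{0\neq\lambda\in\Lambda'\cap\Q Y}a_h(Q(\lambda),\lambda)\,(\lambda,\widehat Y)^k\,(2\pi|\lambda|^2)^{-k-s}.
\]
We set $s=0$, multiply by $2^{-k}|Y|^\ell\vol(\Gamma_Y\backslash C_Y)$, and rescale $g_h$ by a constant depending only on $k$.
\end{proof}

Let $\cY$ be the $\Q$-vector space spanned by the symbols $[Y]$, subject to $[\gamma Y]=[Y]$ for $\gamma\in\Gamma$, $[-Y]=(-1)^k[Y]$, and $[tY]=t^\ell[Y]$ for $t\in\Q_{>0}$. The cycle integrals respect these relations. For $m>0$ and a compact open set $U\subset V(\A_f)$ put
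\[
\xi_m(U):=\sum_{Y\in\Gamma\backslash V_m(\Q)}\frac{\alpha_m(KY\cap U)}{\alpha_m(KY)}[Y]\in\cY.
\]
Then
\begin{equation}\label{eq:scale}
\xi_{t^2m}(tU)=t^\ell\xi_m(U)\qquad(t\in\Q_{>0}).
\end{equation}
Let $\cY_0$ be the span of the elements
\[
\sum_{\beta\in(NL)'/NL}\sum_{m>0}a_F(-m,\beta)\,\xi_m\big(\beta+N\widehat L\big),
\]
where $N\in\N$ and $F$ is a weakly holomorphic form of weight $2-\kappa$ for $\overline\rho_{NL}$ with rational coefficients.

Let $\Gamma_N\subset\Gamma$ be the subgroup acting trivially on $(NL)'/NL$. By strong approximation, the coefficient of $[Y]$ in $\xi_m(\beta+N\widehat L)$ is the proportion of $\gamma\in\Gamma/\Gamma_N$ with $\gamma Y\in\beta+NL$. Therefore $[\Gamma:\Gamma_N]\,\cC(f,\xi_m(\beta+N\widehat L))$ is the trace $\tr_f(m,\beta)$ formed with $NL$ and $\Gamma_N$. Moreover, $f_{k,X}$ is a finite sum of the corresponding series for $\Gamma_N$. By Theorem~\ref{thm:formula}, the map $\cC(f_{k,X},\cdot)$ takes rational values on $\cY_0$. Hence the following proposition completes the proof of Theorem~\ref{thm:main}.

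\begin{proposition}
Every $\xi\in\cY$ which annihilates the cusp forms lies in $\cY_0$.
\end{proposition}

\begin{proof}
Let $\varphi:\cY\to\Q$ be a linear form vanishing on $\cY_0$. We must show that $\varphi(\xi)=0$. For this it suffices to write $\varphi$ as a pointwise limit of linear forms $\cC(g,\cdot)$ with cusp forms $g$.

By Section~\ref{sec:vv}~(a) and (b), the series
\[
h_N:=\sum_{\beta}\sum_{m>0}\varphi\big(\xi_m(\beta+N\widehat L)\big)q^m\e_\beta
\]
is a cusp form of weight $\kappa$ for $\rho_{NL}$. It is $\Gamma$-invariant. Let $g_N:=N^ng_{h_N}$.

The space $\cY$ is spanned by the $[Y]$ with $Y$ primitive in $L'$. Fix such a $Y$, put $m:=Q(Y)$, and set
\[
b(s):=s^n\,\alpha_m(KY)\,\varphi\big(\xi_m(Y+s\widehat L)\big)\qquad(s\in\Q_{>0}).
\]
We have $tY\in(NL)'$ exactly if $t\in\frac1N\Z$. So Lemma~\ref{lem:oda}, \eqref{eq:siegel}, and \eqref{eq:scale} give
\[
\cC(g_N,Y)=C\sum_{c\geq1}b(N^2/c),
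\]
with $C>0$ independent of $N$ and $Y$. Let $g_N^*:=\sum_{d\mid N}\mu(d)g_{N/d}$, where $\mu$ is the M\"obius function. This removes all $c$ which are divisible by $p^2$ for a prime $p\mid N$. Hence
\begin{equation}\label{eq:sieve}
\cC(g_N^*,Y)=C\sum_{s\in\mathcal S_N}\ \sum_{(c,N)=1}b(s/c),\qquad\mathcal S_N:=\{N^2/d:d\mid N\text{ squarefree}\}.
\end{equation}
We now let $N=r!$ with $r\to\infty$. The estimates below are uniform in $s\in\mathcal S_N$ and in $c$.

The orbit $KY$ is open in $V_m(\A_f)$, so we can fix $N_0$ such that $(Y+N_0\widehat L)\cap V_m(\A_f)\subset KY$. For large $r$ we have $N_0\mid s$. Since $(Y,L)=\Z$, Hensel's lemma shows that the local factor of $\alpha_m(Y+s\widehat L)$ at $p\leq r$ is $|s|_p^{n+1}$. At $p>r$ it is $1+O(p^{-2})$. Thus $\alpha_m(Y+s\widehat L)=s^{-n-1}(1+o(1))$, and the term $c=1$ is
\[
b(s)=s^n\alpha_m(Y+s\widehat L)\,\varphi([Y])=s^{-1}\big(\varphi([Y])+o(1)\big).
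\]

Now let $c>1$ be coprime to $N$, so that $c>r$. The sets $Y+\frac sc\widehat L$ and $Y+\frac{N_0}c\widehat L$ have the same components at $p>r$. At $p\leq r$, both meet the quadric inside the single orbit $K_pY$. Consequently
\[
\xi_m\big(Y+\tfrac sc\widehat L\big)=\frac{\alpha_m(Y+s\widehat L)}{\alpha_m(Y+N_0\widehat L)}\,\xi_m\big(Y+\tfrac{N_0}c\widehat L\big).
\]
By \eqref{eq:scale} and Section~\ref{sec:vv}~(c), applied to the fixed form $h_{N_0}$,
\[
\varphi\big(\xi_m(Y+\tfrac{N_0}c\widehat L)\big)=c^{-\ell}a_{h_{N_0}}(c^2m,cY)\ll c^{\frac n2+\varepsilon}.
\]
So $b(s/c)\ll s^{-1}c^{-\frac n2+\varepsilon}$. Since $n\geq3$, the sum over $c>r$ is $o(s^{-1})$. Inserting both estimates into \eqref{eq:sieve}, we obtain
\[
\varphi([Y])=\lim_{r\to\infty}\frac{\cC(g_N^*,Y)}{C\sum_{s\in\mathcal S_N}s^{-1}}.
\]
Neither $g_N^*$ nor the denominator depends on $Y$. This proves the proposition.
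\end{proof}

\section{Numerical evaluation of the traces}\label{sec:num}

In Example~\ref{ex:siegel} we have $L=P\oplus M$, where $P$ is $\Z$ with the form $-x^2$ and $M$ is the lattice of integral $2\times2$ matrices with the determinant. The group $\Gamma_X=\SL_2(\Z)^2/\{\pm1\}$ is transitive on the matrices of determinant one, with stabilizer $\mathrm{PSL}_2(\Z)$ of Euler characteristic $-\frac16$. Hence $\cE=\frac1{144}E_2$ and $\mathfrak u=-\frac1{12}$. We may take $\cG^+=\sqrt2\sum_DH(D)q^{D/4}\e_D$, where the $H(D)$ are the Hurwitz class numbers and $H(0)=-\frac1{12}$. For $k=4$ we have $j=0$, $c_{4,3}=2$, and $|X|^\ell=1/\sqrt2$.

There are no cusp forms of weight $\frac72$ for $\rho_L$. The Eisenstein series of this weight has the coefficients $e(D)=56,126,576,756,1512,2072$ for $D=3,4,7,8,11,12$. So for each $D$ there is a form $F=q^{-D/4}\e_D-e(D)\e_0+O(q^{1/4})$, and Theorem~\ref{thm:formula} becomes
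\[
-72\tr_{f_{4,X}}(D/4)=\frac{e(D)}{12}+(1-2D)H(D)-24\sum_{a\geq1}\sigma_1(a)H(D-4a).
\]
This gives the table. For instance, for $D=3$ the right-hand side is $\frac{14}3-\frac53=3$.

As a check, \eqref{eq:S} expresses the same numbers as series with positive terms,
\[
-24\tr_{f_{4,X}}(D/4)=\frac{8D^{5/2}}\pi\sum_{x\equiv D\ (\mathrm{mod}\ 2)}\sigma_1\Big(\frac{D+x^2}4\Big)J\Big(|x|,\sqrt{D+x^2}\Big).
\]
The terms decay roughly like $x^{-2}$. Those with $|x|\leq20$ add up to about $0.96$ for $D=3$ and $2.91$ for $D=4$, in line with the exact values $1$ and $3$.

\end{document}
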